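# A short proof, and a correction, of the Backes–Poletti theorem on Lyapunov exponents and Oseledets subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backes and Poletti state that, for a uniformly convergent sequence of continuous semi-invertible cocycles, the Lyapunov exponents converge if and only if the Oseledets subspaces converge in measure. We prove the direct implication by integrating one elementary inequality for singular values. The proof needs no continuity and no invariant measures on projective space, and it gives a sharp quantitative bound. The converse is false as stated: it can fail when the limit cocycle is singular at a single point. We give a counterexample, and a short proof of the converse under an extra condition that is necessary and sufficient.

## 1. Introduction

### Setting

Let $f$ be an invertible ergodic measure-preserving map of a standard probability space $(M,\mu)$. A *cocycle* is a bounded measurable map $B$ from $M$ to the real $d\times d$ matrices, which may be singular. Put $B^n(x)=B(f^{n-1}x)\cdots B(x)$, and write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values.

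Apart from the ergodic theorems of Birkhoff and Kingman, the only dynamical result we use is the one that defines the objects in question.

**Multiplicative ergodic theorem** ([Os], [R]; the splitting for singular matrices is from [FLQ]). *There are numbers $\lambda_1>\dots>\lambda_l\ge-\infty$ and a measurable splitting $\mathbb R^d=E^1(x)\oplus\dots\oplus E^l(x)$, with constant dimensions, such that for almost every $x$:*

- *$B(x)E^i(x)\subset E^i(fx)$, with equality if $\lambda_i>-\infty$;*
- *$\frac1n\log|B^n(x)v|\to\lambda_i$ for every nonzero $v\in E^i(x)$;*
- *$\frac1n\log\sigma_j(B^n(x))\to\gamma_j(B)$, where the list $\gamma_1(B)\ge\dots\ge\gamma_d(B)$ contains each $\lambda_i$ exactly $\dim E^i$ times.*

Put $\Gamma_r=\gamma_1+\dots+\gamma_r$ and $\Gamma_0=0$. By Birkhoff's theorem,
$$\Gamma_d(B)=\int\log|\det B|\,d\mu. \tag{1}$$

Let $\pi_V$ be the orthogonal projection onto a subspace $V$. For subspaces of equal dimension, the sine of the largest principal angle is
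$$\rho(V,W)=\max_{v\in V,\ |v|\le1}\operatorname{dist}(v,W)=\|\pi_V-\pi_W\|=\rho(V^\perp,W^\perp).$$
This is the distance used in [BP].

**Standing hypothesis.** The cocycles $A_k$ are uniformly bounded and converge in measure to $A$.

This includes the *continuous setting* of [BP]. There $M$ is a compact metric space, $f$ is a homeomorphism, the cocycles are continuous, and the convergence is uniform.

From now on $l$, $\lambda_i$ and $E^i$ refer to $A$. We compare two properties.

- **(L)** $\gamma_j(A_k)\to\gamma_j(A)$ for $j=1,\dots,d$.
- **(O)** For large $k$, the Oseledets subspaces of $A_k$ can be grouped into sums $F_k^1,\dots,F_k^l$ of consecutive subspaces, so that $\mathbb R^d=\bigoplus_iF_k^i$, $\dim F_k^i=\dim E^i$, and $\rho(F_k^i,E^i)\to0$ in measure for each $i$.

### Previous work

Ochs [Oc] proved an equivalence of this kind for invertible matrices. Froyland, González-Tokman and Quas [FGQ] explain why his method fails when an exponent is $-\infty$. They prove that exponents and subspaces converge for possibly singular matrices under small uniform additive noise, by studying the evolution of subspaces in the Grassmannian. Continuity of the subspaces was also proved by Bocker and Viana [BV] for i.i.d. invertible $2\times2$ matrices, and by Duarte and Klein [DK] under large deviation hypotheses.

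The main theorem of Backes and Poletti [BP, Theorem 2.1] states that (L) and (O) are equivalent in the continuous setting. Their proof constructs a "semi-projective cocycle" and studies the existence, decomposition and weak limits of its invariant measures. It then passes through exterior powers, the Plücker embedding, the Oseledets splitting of the adjoint cocycle and a lemma on cones. The same method is used in [B]. I know of no other proof of (L)⇒(O) in this generality.

### What is new

**The implication (O)⇒(L) of [BP] is false as stated**; see Section 4. Theorem A proves the other implication in full, and proves this one for every sequence for which it is true.

Let $q$ be the number of finite terms among $\gamma_1(A),\dots,\gamma_d(A)$. The missing condition is a single scalar condition on volume growth:

- **(V)** $\Gamma_q(A_k)\to\Gamma_q(A)$.

For $q=0$ it is void. For $q=d$ it says that $\int\log|\det A_k|\,d\mu\to\int\log|\det A|\,d\mu$. In general, given (O), it amounts to uniform integrability of a logarithmic Jacobian (Proposition 4).

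**Theorem A.** *Under the standing hypothesis:*

*(a) (L) implies (O).*

*(b) (O) implies $\limsup_k\gamma_j(A_k)\le\gamma_j(A)$ for every $j$.*

*(c) (L) holds if and only if both (O) and (V) hold.*

*(d) In the continuous setting, if $A(x)$ is invertible for every $x\in\operatorname{supp}\mu$, then (L) and (O) are equivalent.*

Part (a) follows from a quantitative statement. Say that $B$ has a *gap at $r$* if $\gamma_r(B)>\gamma_{r+1}(B)$. Then $\Gamma_r(B)$ is finite and $\mathbb R^d=U(x)\oplus S(x)$. Here the *fast space* $U$ is the sum of the Oseledets subspaces for $\gamma_1,\dots,\gamma_r$, and the *slow space* $S$ is the sum of the others.

**Theorem B.** *Suppose that $A$ and the $A_k$ have a gap at $r$, with fast and slow spaces $U,S$ and $U_k,S_k$. Let $\theta_k$ be either $\rho(U_k,U)$ or $\rho(S_k,S)$. Then for every $\delta>0$ and every real $\tau$ with $0<\tau\le\gamma_r(A)-\gamma_{r+1}(A)$,*
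$$\limsup_{k\to\infty}\Big(\Gamma_r(A_k)+\tau\,\mu\{\theta_k>\delta\}\Big)\le\Gamma_r(A).$$

Without the term $\tau\mu\{\theta_k>\delta\}$, this is the classical upper semicontinuity of $\Gamma_r$. Our proof is the classical one (fix the time $n$, let $k\to\infty$, then let $n\to\infty$), with one extra factor supplied by Lemma 1. Two further ideas are borrowed from [FGQ] and [BP]: transposition exchanges fast and slow spaces, and each Oseledets subspace is the intersection of a fast and a slow space.

## 2. Three lemmas

We use the standard inequalities
$$\sigma_j(X+Y)\le\sigma_j(X)+\|Y\|,\qquad \sigma_j(XY)\le\sigma_j(X)\|Y\|.$$
For an $r$-dimensional subspace $V$, let $\operatorname{Jac}(L|V)$ be the product of the $r$ singular values of the restriction $L|V$. It is the factor by which $L$ multiplies volume on $V$. The *rate* of a sequence $g_n\ge0$ is $\limsup_n\frac1n\log g_n$.

**Lemma 1.** *Let $V_0,V,W$ be subspaces of dimension $r$, and let $L$ be a matrix with $LV_0=V$. For every $t\ge0$,*
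$$\operatorname{Jac}(L|V_0)\,\big(1+t\rho(V,W)\big)\le\sigma_1(L)\cdots\sigma_{r-1}(L)\,\big(\sigma_r(L)+t\|\pi_{W^\perp}L\|\big).$$

*Proof.* Let $s_1\ge\dots\ge s_r$ be the singular values of $L|V_0$, so that $s_j\le\sigma_j(L)$. The left side equals $s_1\cdots s_{r-1}\big(s_r+ts_r\rho(V,W)\big)$. The image under $L$ of the unit ball contains the ball of radius $s_r$ in $V$. Hence $s_r\rho(V,W)\le\|\pi_{W^\perp}L\|$. ∎

**Lemma 2.** *Let $0\le g_{n,k}\le C^n$ be measurable functions such that, for each $n$, $g_{n,k}\to g_n$ in measure. If $g_n$ has rate at most $c\in[-\infty,\infty)$ almost everywhere, then*
$$\limsup_{n\to\infty}\ \limsup_{k\to\infty}\ \frac1n\int\log g_{n,k}\,d\mu\le c.$$

*Proof.* The functions $\frac1n\log g_{n,k}$ are bounded above by $\log C$. Apply Fatou's lemma in $k$, along a subsequence that realizes the upper limit and converges almost everywhere. Then apply it in $n$. ∎

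If $B$ has a gap at $r$, let $Q(x)$ be the projection onto $S(x)$ along $U(x)$. The columns of $Q(x)$ lie in $S(x)$, so almost everywhere
$$\|B^n(x)Q(x)\|\ \text{ has rate at most }\gamma_{r+1}(B). \tag{2}$$

The last lemma is the usual formula for volume growth. We include a proof because the matrices may be singular.

**Lemma 3.** *Let $B$ have a gap at $r$. Almost everywhere, the maps*
$$B^n(x):U(x)\to U(f^nx),\qquad B^n(x)^T:S(f^nx)^\perp\to S(x)^\perp$$
*are bijective. Their Jacobians $J_n(x)$ and $J_n^*(x)$ satisfy*
$$\int\log J_n\,d\mu=\int\log J_n^*\,d\mu=n\Gamma_r(B).$$

*Proof.* Both maps are well defined because $U$ and $S$ are invariant, and the first is bijective because $\gamma_r(B)>-\infty$. For $j\le r$,
$$\sigma_j(B^n|U)\le\sigma_j(B^n)\le\sigma_j(B^n|U)\,\|I-Q\|+\|B^nQ\|.$$
By (2), the last term is exponentially smaller than $\sigma_j(B^n)$. Hence $\frac1n\log J_n\to\Gamma_r(B)$ almost everywhere.

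Put $p(x)=\pi_{S(x)^\perp}$ and $h(x)=\operatorname{Jac}(p(x)|U(x))>0$. The adjoint of the second map is the restriction of $p(f^nx)B^n(x)$ to $S(x)^\perp$, and it too has Jacobian $J_n^*(x)$. Invariance of $S$ gives $p(f^nx)B^n(x)=p(f^nx)B^n(x)p(x)$. Taking Jacobians on $U(x)$ gives
$$h(f^nx)\,J_n(x)=J_n^*(x)\,h(x).$$
Thus $J_n^*>0$, so the second map is bijective. Since $h\circ f^n$ has the same distribution as $h$, we also get $\frac1n\log J_n^*\to\Gamma_r(B)$ in measure.

Finally, $\log J_n$ and $\log J_n^*$ are the Birkhoff sums of $\log J_1$ and $\log J_1^*$, which are bounded above. By Birkhoff's theorem, both $\log J_1$ and $\log J_1^*$ have integral $\Gamma_r(B)$. ∎

## 3. Proofs of the theorems

### Proof of Theorem B

Apply Lemma 1 with $t=e^{n\tau}$ and the following choices.

| $\theta_k$ | $L$ | $V_0$ | $V$ | $W$ | $\rho(V,W)$ |
|---|---|---|---|---|---|
| $\rho(U_k,U)$ | $A_k^n(x)$ | $U_k(x)$ | $U_k(f^nx)$ | $U(f^nx)$ | $\theta_k(f^nx)$ |
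| $\rho(S_k,S)$ | $A_k^n(x)^T$ | $S_k(f^nx)^\perp$ | $S_k(x)^\perp$ | $S(x)^\perp$ | $\theta_k(x)$ |

Call the right side of the resulting inequality $g_{n,k}(x)$. It is at most $C^n$ for some constant $C$.

Now take logarithms and integrate. The function $\log(1+e^{n\tau}\theta_k)$ is nonnegative, and it is at least $n\tau+\log\delta$ where $\theta_k>\delta$. Lemma 3 and the invariance of $\mu$ therefore give
$$\Gamma_r(A_k)+\tau\,\mu\{\theta_k>\delta\}\le\frac1n\int\log g_{n,k}\,d\mu+\frac{|\log\delta|}{n}. \tag{3}$$

For fixed $n$ we have $A_k^n\to A^n$ in measure, and $W$ does not depend on $k$. So $g_{n,k}$ converges in measure to
$$g_n=\sigma_1(A^n)\cdots\sigma_{r-1}(A^n)\,\big(\sigma_r(A^n)+e^{n\tau}\varepsilon_n\big),$$
where, in the two cases respectively,
$$\varepsilon_n(x)=\|\pi_{U(f^nx)^\perp}A^n(x)\|\qquad\text{or}\qquad\varepsilon_n(x)=\|A^n(x)\pi_{S(x)}\|.$$

Let $Q$ be the projection in (2) for the cocycle $A$. In both cases $\varepsilon_n\le\|A^nQ\|$. In the first case this holds because $\pi_{U(f^nx)^\perp}A^n(x)$ vanishes on $U(x)$. In the second it holds because $\pi_S=Q\pi_S$.

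By (2), $e^{n\tau}\varepsilon_n$ has rate at most $\tau+\gamma_{r+1}(A)\le\gamma_r(A)$. Hence $g_n$ has rate at most $\Gamma_r(A)$. Let $k\to\infty$ and then $n\to\infty$ in (3), and apply Lemma 2. ∎

### Proof of Theorem A

Put $r_i=\dim E^1+\dots+\dim E^i$, with $r_0=0$.

**(a)** By (L), for large $k$ the cocycle $A_k$ has gaps at $r_1,\dots,r_{l-1}$. Let $F_k^i$ be the sum of its Oseledets subspaces for the exponents $\gamma_j(A_k)$ with $r_{i-1}<j\le r_i$. Write $E^{\le i}=E^1\oplus\dots\oplus E^i$, and similarly for other ranges of indices and for $F_k$. Theorem B and (L) give
$$\rho(F_k^{\le i},E^{\le i})\to0\quad\text{and}\quad\rho(F_k^{\ge i},E^{\ge i})\to0\quad\text{in measure}.$$
(The first assertion is trivial for $i=l$, and the second for $i=1$.)

Let $P_{<i}$ and $P_{>i}$ be the projections onto $E^{<i}$ and $E^{>i}$ given by the splitting of $A$. Every vector $v$ satisfies $\operatorname{dist}(v,E^i)\le|P_{>i}v|+|P_{<i}v|$. Moreover, $P_{>i}$ vanishes on $E^{\le i}$, and $P_{<i}$ vanishes on $E^{\ge i}$. Taking unit vectors $v\in F_k^i=F_k^{\le i}\cap F_k^{\ge i}$, we obtain
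$$\rho(F_k^i,E^i)\le\|P_{>i}\|\,\rho(F_k^{\le i},E^{\le i})+\|P_{<i}\|\,\rho(F_k^{\ge i},E^{\ge i}).$$
The two norms are finite almost everywhere and independent of $k$. So the right side tends to $0$ in measure.

**(b)** Let $m_k^i$ be the largest exponent of $A_k$ on the invariant bundle $F_k^i$. By Kingman's theorem,
$$m_k^i=\inf_n\frac1n\int\log\big\|A_k^n\pi_{F_k^i}\big\|\,d\mu.$$
By (O), $\|A_k^n\pi_{F_k^i}\|$ converges in measure to $\|A^n\pi_{E^i}\|$, which has rate $\lambda_i$. Lemma 2 gives
$$\limsup_k m_k^i\le\lambda_i. \tag{4}$$
If $r_{i-1}<j\le r_i$, then $F_k^i\oplus\dots\oplus F_k^l$ carries at least $d-j+1$ of the $d$ exponents of $A_k$. Hence $\gamma_j(A_k)\le\max(m_k^i,\dots,m_k^l)$. By (4), $\limsup_k\gamma_j(A_k)\le\lambda_i=\gamma_j(A)$.

**(c)** Property (L) implies (O) by (a), and it obviously implies (V). Conversely, assume (O) and (V). For $j>q$, part (b) says that $\gamma_j(A_k)\to-\infty=\gamma_j(A)$. For $j\le q$, each difference $\gamma_j(A_k)-\gamma_j(A)$ has upper limit at most $0$, and the sum of these differences tends to $0$. So each of them tends to $0$.

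**(d)** Here $|\det A|$ is bounded away from $0$ on the compact set $\operatorname{supp}\mu$. So $\log|\det A_k|\to\log|\det A|$ uniformly on that set. By (1), $q=d$ and (V) holds. Apply (c). ∎

This completes the proof of the main theorem. The remaining sections show that it cannot be improved.

## 4. The converse needs condition (V)

**Counterexample.** Let $f$ be an irrational rotation of $M=\mathbb R/\mathbb Z$, with Lebesgue measure. For $k\ge2$ define the continuous functions
$$a(x)=\operatorname{dist}(x,\mathbb Z),\qquad \phi_k=\max(0,\,k-k^2a),\qquad a_k=a\,e^{-\phi_k}.$$
We have $0\le a_k\le a$, and $a_k=a$ wherever $a\ge1/k$. Hence $\|a_k-a\|_\infty\le1/k$. Also $\int\phi_k\,d\mu=1$, so
$$\int\log a\,d\mu=-1-\log2,\qquad\int\log a_k\,d\mu=-2-\log2.$$

Put
$$A=\begin{pmatrix}1&0\\0&a\end{pmatrix},\qquad A_k=\begin{pmatrix}1&0\\0&a_k\end{pmatrix}.$$
Then $A_k\to A$ uniformly. The Oseledets subspaces of all these cocycles are the two coordinate axes, in the same order, so (O) holds. But $\gamma_2(A_k)=\gamma_2(A)-1$ for every $k$, so (L) fails. This contradicts [BP, Theorem 2.1].

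The version for continuity points [BP, Theorem 1.1 and Corollary 2.3] also fails, in every dimension. The cocycle $aI$ has only one Oseledets subspace, so (O) holds for *every* sequence converging to it, with $F_k^1=\mathbb R^d$. Yet $\gamma_j(a_kI)=\gamma_j(aI)-1$.

The step that fails is in [BP, Section 5]. There $\int\varphi_{A_k}\,dm_k\to\int\varphi_A\,dm$ is deduced from weak convergence of measures $m_k\to m$, where $\varphi_A(x,v)=\log(|A(x)v|/|v|)$. For singular matrices this function is not bounded below. The next result shows that uniform integrability is exactly what is missing.

**Proposition 4.** *Assume (O) and $q\ge1$. Let $G_k$ be the sum of those $F_k^i$ for which $\lambda_i>-\infty$. Then (L) holds if and only if the functions $\psi_k=\log\operatorname{Jac}(A_k|G_k)$, for $k$ large, are uniformly integrable.*

*Proof.* Let $G$ be the corresponding sum of the $E^i$, and put $\psi=\log\operatorname{Jac}(A|G)$. By Lemma 3, or by (1) if $q=d$, we have $\int\psi\,d\mu=\Gamma_q(A)>-\infty$. By (O), $G_k\to G$ in measure, and hence $\psi_k\to\psi$ in measure.

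The bundle $G_k$ is invariant, and $\operatorname{Jac}(A_k^n|G_k)\le\sigma_1(A_k^n)\cdots\sigma_q(A_k^n)$. So Birkhoff's theorem gives $\int\psi_k\,d\mu\le\Gamma_q(A_k)$. If the $\psi_k$ are uniformly integrable, it follows that $\liminf_k\Gamma_q(A_k)\ge\Gamma_q(A)$. Together with Theorem A(b), this gives (V), and hence (L).

Conversely, assume (L). If $q=d$, then $G_k=\mathbb R^d$. If $q<d$, the exponents on $F_k^l$ tend to $-\infty$ by (4), while $\gamma_q(A_k)$ has a finite limit. So for large $k$, $G_k$ is the fast space of $A_k$ at $q$. In either case, (1) or Lemma 3 gives
$$\int\psi_k\,d\mu=\Gamma_q(A_k)\to\int\psi\,d\mu.$$
The $\psi_k$ are uniformly bounded above, so Scheffé's lemma gives $\psi_k\to\psi$ in $L^1$. This implies uniform integrability. ∎

In the continuous setting, $A$ is a *continuity point* for the exponents if (L) holds for every sequence converging to $A$. Continuity points for the subspaces are defined in the same way from (O). By Theorem A(c), $A$ is a continuity point for the exponents exactly when it is one for both the subspaces and $\Gamma_q$. When all exponents are finite, this takes a more explicit form.

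**Corollary 5.** *In the continuous setting, suppose $\gamma_d(A)>-\infty$. Then $A$ is a continuity point for the exponents if and only if it is a continuity point for the subspaces and $\det A$ has no zero on $\operatorname{supp}\mu$.*

*Proof.* By Theorem A(a) and (d), it remains to show that a zero $x_0\in\operatorname{supp}\mu$ of $\det A$ makes the exponents discontinuous at $A$. Choose continuous functions $\chi_k:M\to[0,1]$ that equal $1$ near $x_0$ and vanish outside the ball of radius $1/k$ about $x_0$. Then $A_k=(1-\chi_k)A+\chi_kA(x_0)$ converges uniformly to $A$ and is singular on a set of positive measure. By (1), $\gamma_d(A_k)=-\infty$. ∎

## 5. Two remarks

**Theorem B is sharp under the standing hypothesis.** Let $\mu$ be non-atomic, let $A=\operatorname{diag}(e^\tau,1)$ with $\tau>0$, and fix $0<c<1/2$. Rokhlin's lemma gives sets $X_k$ of measure $c$ with $\mu(X_k\triangle f^{-1}X_k)\to0$. Let $R$ exchange the two coordinates. Put $A_k=RA$ on $X_k\triangle f^{-1}X_k$, and $A_k=A$ elsewhere.

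The line field equal to the second axis on $X_k$ and to the first axis elsewhere is $A_k$-invariant, with exponent $(1-c)\tau$. The perpendicular field is invariant with the smaller exponent $c\tau$. So for $0<\delta<1$,
$$\Gamma_1(A_k)+\tau\mu\{\theta_k>\delta\}=(1-c)\tau+c\tau=\Gamma_1(A).$$

**The base map may vary.** As in a remark of [BP], let $A_k$ be a cocycle over an invertible ergodic $\mu$-preserving map $f_k$, where $f_k\to f$ uniformly in the continuous setting. Approximation by continuous functions shows that $u\circ f_k^n\to u\circ f^n$ in measure, for every measurable $u$ and every $n\ge1$. Replace $f$ by $f_k$ in the table of Section 3. The functions $g_{n,k}$ then have the same limits $g_n$, so Theorems A and B hold with the same proofs.
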